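\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\OO{{\mathcal O}}
\newcommand\m{{\mathfrak m}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Lipschitz normal embedding up to finite covers]{Isolated singularities are Lipschitz normally embedded up to finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14B05 (primary), 32S25, 14H42, 57M10 (secondary)}

\begin{document}

\begin{abstract}
A complex germ is Lipschitz normally embedded (LNE) when its inner and outer metrics are comparable. We prove that every normal isolated singularity, of any dimension, has a finite cover which is LNE, and that every link of a normal surface singularity has a finite unbranched covering which is the link of an LNE singularity. If the link is a Seifert manifold, then the singularity itself, whatever its analytic structure, is the quotient of an LNE germ by a finite group acting freely outside the origin. An example shows that this last statement fails for general links.
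\end{abstract}

\maketitle

\section{Introduction}

In this paper $(X,0)$ is a normal complex analytic germ of dimension $n\geq2$ with isolated singularity, and $\m$ is its maximal ideal. A \emph{cover} of $(X,0)$ is a finite surjective morphism $(X',0)\to(X,0)$ from another such germ. It is \emph{unramified} if it is \'etale outside the origin. Unramified covers correspond to the connected finite covering spaces of the link.

Embed $X$ in some $\C^M$. The \emph{outer} distance between two of its points is $d_o(x,x')=\norm{x-x'}$, and the \emph{inner} distance $d_i(x,x')$ is the infimum of the lengths of the paths joining them in $X$.

\begin{definition}
The germ $(X,0)$ is \emph{Lipschitz normally embedded} (LNE) if $d_i\leq K d_o$ near $0$ for some constant $K$. This does not depend on the embedding.
\end{definition}

Birbrair and Mostowski showed that a compact connected semialgebraic set can always be re-embedded so as to become LNE \cite{BM}. In the complex category the property is restrictive. Neumann, Pedersen and Pichon proved that the LNE rational surface singularities are exactly the minimal ones \cite{NPP}, using their criterion from \cite{NPP2}. Belotto da Silva, Fantini and Pichon proved that the topology of an LNE normal surface determines its multiplicity, its generic hyperplane sections and its polar curves, and that many links carry no LNE structure at all \cite{BFP}. Other examples have been found in special families, such as determinantal varieties \cite{KPR} and superisolated surfaces \cite{MP}. The survey \cite{FP} leaves open whether the property is common among isolated singularities, even for surfaces.

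We show that it is universal once finite covers are allowed.

\begin{theorem}\label{thm:branched}
Every normal isolated singularity has an LNE cover.
\end{theorem}

One cannot ask for a smooth or minimal cover instead. Already in dimension two, a germ with such a cover is rational.

For surfaces, the topological obstructions disappear without any branching.

\begin{theorem}\label{thm:link}
Every normal surface singularity $(X,0)$ has an LNE cover whose link is homeomorphic, as an oriented manifold, to a finite unbranched covering of the link of $(X,0)$.
\end{theorem}

The morphism in Theorem \ref{thm:link} may still be branched. It is much harder to keep it unramified, because the analytic structure of the cover is then imposed and there is no evident way of producing functions on it. Our third result does this for all singularities with star-shaped resolution graph.

\begin{theorem}\label{thm:seifert}
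Let $(X,0)$ be a normal surface singularity whose link is a Seifert manifold. Then $X=X'/G$, where $(X',0)$ is a normal LNE germ with smooth projectivized tangent cone and $G$ is a finite group acting freely on $X'\smallsetminus\{0\}$.
\end{theorem}

When the link has finite fundamental group, this is the classical fact that $X$ is a quotient of $\C^2$. Pinkham's description of weighted homogeneous surfaces as quotients of cones \cite{P} is also related, but no $\C^*$-action is assumed here.

\begin{example}
The surface $x^2+y^3+z^7=0$ has a non-reduced tangent cone, so it is not LNE \cite{FS}. It is the quotient of the cone over the Klein quartic by the simple group of order $168$, acting freely outside the vertex.
\end{example}

All three theorems rest on a sufficient condition for LNE, proved in Section \ref{sec:criterion}. In Section \ref{sec:branched} we deduce Theorem \ref{thm:branched} by means of the root constructions of Bloch--Gieseker and Kawamata. Section \ref{sec:theta} uses theta functions to build sections of a line bundle on an \'etale cover of a curve which survive every deformation of the curve and the bundle. In Section \ref{sec:seifert} we use them to extend sections from the exceptional curve to the surface, gaining one order with each new cover. This proves Theorem \ref{thm:seifert}. Theorem \ref{thm:link} is proved in Section \ref{sec:link}, and Section \ref{sec:example} shows that the hypothesis on the link in Theorem \ref{thm:seifert} cannot be dropped.

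\section{A criterion for LNE}\label{sec:criterion}

A \emph{good resolution} is a resolution $\pi\colon Y\to X$, isomorphic over $X\smallsetminus\{0\}$, whose reduced exceptional set $E$ is a divisor with simple normal crossings. We regard $Y$ as a germ along $E$ and write
$$I=\OO_Y(-E),\qquad N=I/I^2 .$$
So $N$ is a line bundle on $E$. By normality, $\m=H^0(Y,I)$. The image of $f\in\m$ in $H^0(E,N)$ is the \emph{initial form} of $f$.

\begin{definition}
A good resolution is \emph{very ample} if the initial forms have no common zero and define a closed embedding of $E$ in a projective space.
\end{definition}

\begin{proposition}\label{prop:criterion}
If $\pi$ is very ample, then $\pi$ is the blow-up of the origin, $E$ is the projectivized tangent cone, and $(X,0)$ is LNE.
\end{proposition}

For superisolated surfaces, the last assertion is contained in \cite{MP}.

\begin{proof}
Let $z_1,\dots,z_M$ be the coordinates of $\C^M\supset X$. Their initial forms span all initial forms, so they generate $I$, and $\pi$ lifts to a map from $Y$ to the blow-up of $\C^M$ at $0$. This lift embeds $E$. It is an immersion of $Y$ at each $p\in E$: if $E$ is singular at $p$ then $T_pE=T_pY$, and otherwise some $z_j$ is a local equation of $E$. So the lift is an embedding near $E$, which gives the first two assertions.

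Let $p\in E$ and let $t$ be one of the $z_j$ which generates $I$ at $p$. Choose coordinates $u=(u_1,\dots,u_n)$ on a small polydisc centered at $p$ such that $t=u_1\cdots u_k$. There $\pi=t\,w$, where $w$ is holomorphic with $\norm w\geq1$, and $u\mapsto(t,w)$ is bilipschitz onto its image. Writing $\lesssim$ for an inequality up to a constant factor, every path $\gamma$ in the polydisc satisfies
\begin{equation}\label{eq:length}
\operatorname{length}(\pi\circ\gamma)\lesssim\int_\gamma |dt|+|t|\,\norm{du}.
\end{equation}
Moving $u_1$ linearly to $0$ and using the compactness of $E$, we get $d_i(x,0)\lesssim\norm x$ near $0$.

Suppose that there is a sequence of pairs $x\neq x'$ tending to $0$ with $d_i(x,x')/\norm{x-x'}\to\infty$. Since $d_i(x,x')\lesssim\norm x+\norm{x'}$, we have $\norm{x-x'}=o(\norm x)$. After passing to a subsequence, the lifts of $x$ and $x'$ therefore converge to the same point $p\in E$. Denote by $u,t,w$ and $u',t',w'$ the values of the above functions at these lifts, and set $\epsilon=\norm{x-x'}/|t|$. Then $\epsilon\to0$, $|t'-t|\leq\epsilon|t|$ and $\norm{w'-w}\lesssim\epsilon$. Hence $\norm{u'-u}\lesssim\epsilon$.

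If $a\neq0$ and $b=ae^\lambda$, the spiral $s\mapsto ae^{s\lambda}$, $0\leq s\leq 1$, has length at most
\begin{equation}\label{eq:spiral}
|a-b|+|\operatorname{Im}\lambda|\max(|a|,|b|).
\end{equation}
When $|\operatorname{Im}\lambda|\leq\pi$, the second term is at most $\pi|a-b|$.

Let $\lambda$ and $\lambda_1,\dots,\lambda_k$ be the principal logarithms of $t'/t$ and $u_1'/u_1,\dots,u_k'/u_k$. Then $|\lambda|\lesssim\epsilon$, and the spiral from $u_j$ to $u_j'$ has length $\lesssim\epsilon$. Suppose that $\sum\lambda_j\neq\lambda$. The difference is then a nonzero bounded multiple of $2\pi\sqrt{-1}$, so $|\operatorname{Im}\lambda_j|\geq\pi/k$ for some $j$. For this $j$ we have $\max(|u_j|,|u_j'|)\lesssim\epsilon$. Subtract the difference from $\lambda_j$. By \eqref{eq:spiral}, the new spiral still has length $\lesssim\epsilon$. So we may assume in all cases that $\sum\lambda_j=\lambda$.

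Now move $u_1,\dots,u_k$ along their spirals and the other coordinates linearly. This path stays in the polydisc and has length $\lesssim\epsilon$, and the function $t$ takes the values $te^{s\lambda}$ along it. By \eqref{eq:length}, $d_i(x,x')\lesssim\epsilon|t|=\norm{x-x'}$, a contradiction.
\end{proof}

To produce initial forms we will use the following standard fact.

\begin{lemma}\label{lem:lift}
If $H^1(E,N^j)=0$ for all $j>k$, then for $i\leq k$ every section of $I^i/I^{k+1}$ lifts to a section of $I^i$.
\end{lemma}

\begin{proof}
By induction, $H^1(I^{k+1}/I^j)=0$ for all $j>k$. The theorem on formal functions then gives $R^1\pi_*I^{k+1}=0$.
\end{proof}

\section{Branched covers}\label{sec:branched}

Let $\pi\colon Y\to X$ be a good resolution for which $N$ is ample. Choose $b$ so large that $N^b$ and $N^{b+1}$ are very ample and that their sections lift to $I^b$ and $I^{b+1}$ (Lemma \ref{lem:lift}). Let $s$ be any integer at least equal to $h^0(N^b)$ and $h^0(N^{b+1})$. Set
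$$b_1=\dots=b_s=b,\qquad b_{s+1}=\dots=b_{2s}=b+1 .$$
Take sections $f_j$ of $I^{b_j}$ whose restrictions to $E$ are general, and let $D_j$ be the divisor of the section $f_j$. The restrictions span $H^0(N^b)$ and $H^0(N^{b+1})$. By Bertini's theorem on each stratum of $E$, the divisor $E+\sum D_j$ has simple normal crossings. In the total space of $I^{\oplus 2s}$, define
\begin{equation}\label{eq:kummer}
Y'=\{z_j^{b_j}=f_j,\quad j=1,\dots,2s\}.
\end{equation}
This is a variant of the construction of \cite{BG}. Two consecutive exponents are used so that no nontrivial covering transformation multiplies all the $z_j$ by the same scalar.

\begin{lemma}\label{lem:kummer}
The space $Y'$ is a very ample good resolution of a cover of $(X,0)$.
\end{lemma}

\begin{proof}
Let $t$ be a local generator of $I$ and write $z_j=tw_j$ and $f_j=t^{b_j}g_j$. The equations become $w_j^{b_j}=g_j$. At any point, the $g_j$ which vanish and the equations of the components of $E$ are part of a coordinate system. So $Y'$ is smooth, and the pull-back $E'$ of $E$ is reduced with simple normal crossings. The inertia groups along the $D_j$ generate the covering group, so $Y'$ is connected. The Stein factorization $Y'\to X'\to X$ thus exhibits $Y'$ as a good resolution of a cover $(X',0)$.

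The $z_j$ are holomorphic functions on $Y'$ vanishing on $E'$, and their initial forms are given locally by the $w_j$. These have no common zero. The map $[w_1^b:\dots:w_s^b]$ is the projection $E'\to E$ followed by the embedding defined by $N^b$. So it is enough to show that the projection and $[w_1:\dots:w_{2s}]$ together embed $E'$ in $E\times\PP^{2s-1}$.

This is local on $E$, so we may choose $i\leq s<j$ such that $g_i$ and $g_j$ are units. Then
$$w_i=\frac{g_j}{g_i}\Big(\frac{w_i}{w_j}\Big)^{b+1},\qquad w_k=w_i\,\frac{w_k}{w_i}.$$
So every $w_k$ is a regular function of the image point, and the map is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branched}]
By \cite[Theorem 3.8]{A} we may assume that $X$ is an affine variety with $0$ as its only singular point. A sequence of blow-ups with centers over $0$ gives a good resolution $Y\to X$ and a divisor $A=\sum m_iE_i$, with all $m_i>0$, such that $-A$ is ample. Let $a$ be a common multiple of the $m_i$.

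Kawamata's covering lemma \cite[Proposition 4.1.12]{L} provides a smooth variety $Y_1$ and a finite surjective morphism $q\colon Y_1\to Y$ such that $q^*E_i=(a/m_i)E_i'$, where $\sum E_i'$ is reduced with simple normal crossings. Then $q^*A=a\sum E_i'$, so $-\sum E_i'$ is ample. Take the Stein factorization of $Y_1\to X$ and its germ at a point over $0$. This is a cover of $(X,0)$ having a good resolution with $N$ ample. Lemma \ref{lem:kummer} and Proposition \ref{prop:criterion} finish the proof.
\end{proof}

\begin{remark}
These covers are resolved by a single blow-up of the origin. For surfaces, \cite[Theorem 1.1]{BFP} shows that blowing up each double point of $E'$ once then gives a resolution which factors through the Nash modification. So the two resolution procedures discussed in \cite{NPP} are related in the simplest possible way on a suitable cover of any normal surface.
\end{remark}

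\section{Theta functions in families}\label{sec:theta}

Pulling a curve back by multiplication on its Jacobian creates sections of line bundles whose degree is small compared with the genus. This idea underlies Raynaud's bundles \cite{R}, and Roberts, Singh and Srinivas used it to annihilate local cohomology \cite{RSS}; see also \cite{D} for global generation on abelian covers. What we need in addition is that the sections are unobstructed.

\begin{proposition}\label{prop:theta}
Let $C$ be a smooth connected projective curve of genus $g\geq1$ and let $L$ be a line bundle of degree $e>0$ on $C$. There are a connected finite \'etale cover $p\colon C'\to C$ and a base point free subspace $V\subset H^0(C',p^*L)$ with the following properties.
\begin{enumerate}
\item Let $\mathcal C$ be a flat deformation of $C$ over $R=\C[t]/(t^k)$, for any $k$, and let $\mathcal L$ be a line bundle on $\mathcal C$ extending $L$. Let $\mathcal C'\to\mathcal C$ be the \'etale cover extending $p$. Then every element of $V$ extends to a section of the pull-back of $\mathcal L$ to $\mathcal C'$.
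\item If $W\subset H^0(C,L)$ is base point free, then $V+p^*W$ embeds $C'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We carry out the construction for an arbitrary pair $(\mathcal C,\mathcal L)$. All choices will be made first on the closed fibre, so that $C'$ and $V$ do not depend on the deformation.

Fix a point of $C$ and extend it to a section of $\mathcal C$ over $R$. Let $\mathcal J$ be the relative Jacobian, with closed fibre $J$. The section defines an Abel--Jacobi embedding $\alpha\colon\mathcal C\to\mathcal J$ and a theta line bundle $\Theta$ on $\mathcal J$, and $\alpha^*\Theta$ has degree $g$. The homomorphism $\alpha^*\colon\Pic^0_{\mathcal J/R}\to\Pic^0_{\mathcal C/R}$ is an isomorphism. So there is a unique $P\in\Pic^0(\mathcal J)$ such that $G=\Theta^e\otimes P$ satisfies
$$\alpha^*G\cong\mathcal L^g .$$

Let $\mu$ be multiplication by $2g$ on $\mathcal J$. Then $\mu^*G\otimes G^{-4g^2}$ lies in $\Pic^0(\mathcal J)$. Choose a $g$-th root of it on the closed fibre. Since multiplication by $g$ is \'etale, this extends to a $g$-th root $Q$ on $\mathcal J$. The bundle $H=G^{4g}\otimes Q$ satisfies
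$$H^g\cong\mu^*G .$$
Its restriction to $J$ is algebraically equivalent to $\Theta^{4ge}$. So this restriction is very ample and has $H^1=0$. In particular, every section of $H$ over $J$ extends to $\mathcal J$.

Let $\mathcal C_1=\mu^{-1}(\alpha(\mathcal C))$ and let $q\colon\mathcal C_1\to\mathcal C$ be the resulting \'etale cover. Its closed fibre $C_1$ is connected, since $H_1(C,\Z)\to H_1(J,\Z)$ is onto. The two isomorphisms above show that
$$T=q^*\mathcal L\otimes H^{-1}|_{\mathcal C_1}$$
has trivial $g$-th power. Let $r$ be the order of $T|_{C_1}$ and let $C'\to C_1$ be the associated connected cyclic \'etale cover of degree $r$. The pull-back of $T$ to $C'$ has a nowhere vanishing section $\sigma$, on which the cyclic group acts through a faithful character $\chi$. We define
$$V=\sigma\cdot H^0(J,H)|_{C'} .$$
This space is base point free. The map it defines is $C'\to C_1$ followed by an embedding of $C_1$.

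To prove (1), it remains to extend $\sigma$. The exponential identifies the kernel of $\Pic(\mathcal C')\to\Pic(C')$ with the vector space $H^1(t\OO_{\mathcal C'})$, which has no torsion. So the pull-back of $T$ to $\mathcal C'$ is trivial. A trivialization restricts on $C'$ to a constant multiple of $\sigma$, as required.

For (2), the map defined by $V$ is already an immersion. If two points $y,y'$ have the same image under $V+p^*W$, then $y'=\gamma y$ for some $\gamma$ in the cyclic group. The fibres of $p^*L$ at $y$ and $y'$ are canonically identified. Sections in $p^*W$ take equal values at the two points, while the values of sections in $V$ differ by the factor $\chi(\gamma)$. Both spaces are base point free, so $\chi(\gamma)=1$ and $y=y'$.
\end{proof}

\section{Seifert implies quotient of LNE}\label{sec:seifert}

Consider first a resolution $Y\to X$ of a surface whose exceptional curve $E$ is smooth of genus $g\geq1$. Every connected finite \'etale cover $E'\to E$ extends to an \'etale cover $Y'\to Y$, which resolves an unramified cover of $(X,0)$. For $k\geq1$ set
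$$W_k(Y)=\operatorname{Im}\big(H^0(I/I^{k+1})\to H^0(E,N)\big).$$
These spaces decrease with $k$, and $W_1(Y)=H^0(E,N)$.

The next lemma is the main step. One section which extends to order $k$ makes a thickening of $E$ into a family of curves, apart from finitely many points. The theta functions of this family then extend to order $k+1$.

\begin{lemma}\label{lem:gain}
Let $E'\to E$ and $V$ be given by Proposition \ref{prop:theta} for the pair $(E,N)$. If $W_k(Y)\neq0$, then $V\subset W_{k+1}(Y')$.
\end{lemma}

\begin{proof}
Let $Z$ be the thickening of $E$ with structure sheaf $\OO_Y/I^{k+1}$. Choose $t\in H^0(I/I^{k+1})$ with nonzero image in $H^0(E,N)$, and let $\Sigma\subset E$ be the finite set of zeros of this image. Then $t$ is a function on $Z$ with $t^{k+1}=0$.

We define a sheaf of subrings $\OO_{\mathcal C}\subset\OO_Z$. On $E\smallsetminus\Sigma$ it is all of $\OO_Z$, which is locally isomorphic there to $\OO_E[t]/(t^{k+1})$. Around a point of $\Sigma$, choose coordinates $(x,y)$ on $Y$ with $I=(y)$, over a disc $\Delta\subset E$ containing no other point of $\Sigma$. On $\Delta$ we set
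$$\OO_{\mathcal C}=\OO_\Delta+\OO_\Delta\, t+\dots+\OO_\Delta\, t^k,$$
where $\OO_\Delta$ denotes the functions of $x$ alone. We have $t\equiv h(x)y\bmod y^2$, where $h$ vanishes only at the center of $\Delta$, and so $t^i\equiv h^iy^i\bmod y^{i+1}$. Hence the sum is direct, and it equals $\OO_Z$ on the punctured disc. The definitions therefore glue to a compact analytic space $\mathcal C$, flat over $\C[t]/(t^{k+1})$ with closed fibre $E$. Being a compact curve, it is projective. The inclusion of sheaves is a morphism $\phi\colon Z\to\mathcal C$ which restricts to the identity of $E$.

The sheaf $\OO_Z^*/\OO_{\mathcal C}^*$ is supported on $\Sigma$, so its $H^1$ vanishes and $\phi^*\colon\Pic(\mathcal C)\to\Pic(Z)$ is onto. In particular, the line bundle $I/I^{k+2}$ on $Z$ is isomorphic to $\phi^*\mathcal L$ for some line bundle $\mathcal L$ on $\mathcal C$, and $\mathcal L$ extends $N$.

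By Proposition \ref{prop:theta}(1), each element of $V$ extends to a section of $\mathcal L$ over $\mathcal C'$. Pull this section back by the lift of $\phi$ to the covers. We obtain a section of $I'/I'^{\,k+2}$, where $I'=\OO_{Y'}(-E')$, which restricts on $E'$ to the given element of $V$.
\end{proof}

\begin{proposition}\label{prop:tower}
Some connected finite \'etale cover of $Y$ is a very ample resolution.
\end{proposition}

\begin{proof}
Fix $k\geq 1$ such that $(k+1)\deg N>2g-2$. An \'etale cover multiplies both sides by its degree, so the inequality holds on all such covers with the same $k$. By Lemma \ref{lem:lift}, on each of them $W_k$ is the space of initial forms.

Proposition \ref{prop:theta} gives a cover on which $W_1$ is base point free. Applying Lemma \ref{lem:gain} $k-1$ times, we reach a cover $Y_1$ on which $W_k$ is base point free. Apply the lemma once more, to get $p\colon Y_2\to Y_1$ with $V\subset W_{k+1}(Y_2)\subset W_k(Y_2)$. Then $W_k(Y_2)$ contains $V+p^*W_k(Y_1)$, which embeds the exceptional curve by Proposition \ref{prop:theta}(2).
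\end{proof}

We will use two results of Neumann \cite{N1}. The oriented link of a normal surface singularity determines the graph of its minimal good resolution. If the link is a Seifert manifold, it has a Seifert fibration with orientable base and negative Euler number.

\begin{proof}[Proof of Theorem \ref{thm:seifert}]
Let $\Pi$ be the fundamental group of the link. If $\Pi$ is finite, the universal unramified cover is smooth by Mumford's theorem \cite{M}, and we are done.

Otherwise the base orbifold is finitely covered by a surface of positive genus. So there is a normal subgroup $\Pi_1\subset\Pi$ of finite index whose covering space is a circle bundle of negative Euler number over such a surface. The corresponding unramified cover of $X$ has a resolution $Y$ with a single smooth exceptional curve $E$, of positive genus. The kernel $F$ of $\Pi_1\to\pi_1(E)$ is the center of $\Pi_1$, so it is normal in $\Pi$.

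Proposition \ref{prop:tower} gives a subgroup of finite index in $\Pi_1$, containing $F$, for which the resolution is very ample. Its conjugates in $\Pi$ also lie between $F$ and $\Pi_1$, and they define isomorphic singularities. So they correspond to finitely many \'etale covers $E_i\to E$, each embedded by its initial forms.

The intersection of these conjugates defines a Galois unramified cover $X'\to X$. Its exceptional curve $E'$ is a connected component of the fibre product of the $E_i$ over $E$, so it is embedded in $\prod E_i$. Initial forms pull back to initial forms under \'etale covers of resolutions. Hence the resolution of $X'$ is very ample, and Proposition \ref{prop:criterion} concludes.
\end{proof}

\section{Every link is covered by an LNE link}\label{sec:link}

The plan is to choose the parameters in \eqref{eq:kummer} so that this branched cover has the same resolution graph as an unramified one.

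\subsection{Coverings of plumbed manifolds}
Let $\Gamma$ be a good resolution graph with at least one edge, in which all genera $g_v$ are positive. Let $\nu_v$ be the valence of the vertex $v$, and set
$$e_v=-E_v^2,\qquad \chi_v=2g_v-2+\nu_v,\qquad l_v=e_v-\nu_v=\deg N|_{E_v}.$$
The link $M(\Gamma)$ is a union of pieces $M_v\cong F_v\times S^1$, where $F_v$ has genus $g_v$ and $\nu_v$ boundary circles. On the torus corresponding to an edge $vw$, the oriented fibres $h_v$ and $h_w$ form a basis of homology. The weight $e_v$ is determined by the relation
\begin{equation}\label{eq:euler}
\sum_{\text{edges }vw}h_w=e_vh_v\quad\text{in }H_1(M_v,\Z).
\end{equation}

Coverings of the following kind are standard in the theory of graph manifolds; compare \cite[Section 3]{N2}. We give the construction because we need the exact degrees.

\begin{lemma}\label{lem:plumbing}
Let $a_v$ and $d_v$ be positive integers such that $a_vd_v=d$ is independent of $v$ and $2a_w$ divides $d_v$ for all vertices $v,w$. Then $M(\Gamma)$ is finitely covered by $M(\Gamma')$, where $\Gamma'$ has the same vertices as $\Gamma$, has $d/(a_va_w)$ edges for each edge $vw$ of $\Gamma$, and has
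$$e_v'=d_ve_v/a_v,\qquad\chi_v'=d_v\chi_v .$$
\end{lemma}

\begin{proof}
By \cite[Lemma 3.2]{N2}, a compact oriented surface $F$ of positive genus has a connected covering of degree $m$ with prescribed degrees over its boundary circles, provided that the prescribed number of boundary circles has the parity of $m\chi(F)$. So there is a connected covering $F_v'\to F_v$ of degree $d_v$ in which the boundary circle of each edge $vw$ is covered by $d_v/a_w$ circles of degree $a_w$.

Each boundary torus $T$ of $F_v'\times S^1$ has a basis consisting of $h_v$ and a curve $k_T$ lifting $a_wh_w$. Applying the transfer to \eqref{eq:euler} gives $\sum_Tk_T=d_ve_vh_v$. The classes $h_v$ and $k_T$ generate a direct summand of $H_1(F_v'\times S^1,\Z)$, subject only to this relation. Since $a_v$ divides $d_v$, there is a homomorphism from this homology group to $\Z/a_v$ sending $h_v$ to $1$ and every $k_T$ to $0$.

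Let $M_v'$ be the associated covering. It is a circle bundle over $F_v'$. Each of its boundary tori over the edge $vw$ corresponds to the lattice $\Z a_vh_v+\Z a_wh_w$, and there are $d/(a_va_w)$ of them. Both statements are symmetric in $v$ and $w$, so the $M_v'$ can be glued to a covering of $M(\Gamma)$. The new fibres form a basis on each torus, with the orientations inherited from $M(\Gamma)$, and \eqref{eq:euler} holds in $M_v'$ with coefficient $d_ve_v/a_v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:link}}
The link $M$ of $(X,0)$ is an irreducible graph manifold \cite{N1}. So it is a Seifert manifold, or it has Sol geometry, or it is not geometric. The first case is covered by Theorem \ref{thm:seifert}. In the other two we may freely replace $X$ by an unramified cover.

\smallskip\noindent\textbf{The Sol case.}
We argue with sublattices, as Neumann and Wahl do to cover cusps by hypersurfaces \cite[Proposition 4.1]{NW}. We may assume that $M$ is a torus bundle whose monodromy $A$ has trace $m\geq3$. For $0\neq v\in\Z^2$, the lattice $\Z v+\Z Av$ is invariant, and $A$ acts on it by
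$$B=\begin{pmatrix}0&-1\\1&m\end{pmatrix}.$$
The quadratic form $\det(v,Av)$ is indefinite, so the basis $(v,Av)$ can have either orientation. Thus $M$ is covered by the torus bundle with monodromy $B^3$, with whichever orientation we choose. One of the two choices is the link of a cycle of three rational curves of self-intersection $-m$ \cite{N1}.

For the corresponding unramified cover of $X$, the bundle $N$ has degree $m-2\geq1$ on each of the three curves. So $\deg N|_{E_0}\geq2p_a(E_0)+1$ for every subcurve $E_0$, which implies that $N$ is very ample \cite[Theorem 1.1]{CFHR}. Moreover $H^1(E,N^j)=0$ for $j\geq1$, since $\omega_E$ is trivial. By Lemma \ref{lem:lift} the resolution is very ample, and the cover is LNE.

\smallskip\noindent\textbf{The non-geometric case.}
By \cite[Lemma 2.1]{KL}, after a finite covering all Seifert pieces of $M$ are products $F\times S^1$ with $F$ of genus at least $2$, and adjacent fibres have intersection number $\pm1$. After a further double covering, no piece is glued to itself. The minimal good resolution graph $\Gamma$ then has one vertex for each piece and no other vertices \cite{N1}, so Lemma \ref{lem:plumbing} applies to it.

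Since the intersection form is negative definite and all $\chi_v$ are positive, there are positive rational numbers $m_v$ with
$$e_vm_v-\sum_{\text{edges }vw}m_w=\chi_v\quad\text{for all }v.$$
Choose a positive integer $\kappa$ such that all $a_v=\kappa/m_v$ are integers, and apply Lemma \ref{lem:plumbing} with $d$ sufficiently divisible. In the new graph,
$$l_v'=d_v\Big(\frac{e_v}{a_v}-\sum_{\text{edges }vw}\frac1{a_w}\Big)=\frac{d_v\chi_v}\kappa=\frac{\chi_v'}\kappa>0 .$$
This graph is therefore negative definite, and it is the minimal good resolution graph of the corresponding unramified cover. Replacing $X$ by this cover, we may assume that
\begin{equation}\label{eq:proportional}
\chi_v=\kappa\, l_v\quad\text{for all }v.
\end{equation}

In particular $N$ is ample. Form the cover \eqref{eq:kummer} with $s$ a multiple of $\kappa$. By Lemma \ref{lem:kummer} and Proposition \ref{prop:criterion}, it resolves an LNE cover $(X',0)$. We compute its graph.

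The degree of $Y'\to Y$ is the even number $D=(b(b+1))^s$. The divisor $D_j$ meets $E_v$ in $b_jl_v>0$ points, none of which is a double point of $E$ or lies on another $D_i$. So the inertia groups over $E_v$ generate the covering group, and the preimage of $E_v$ is connected. It has self-intersection $-De_v$, and each double point has $D$ preimages. The Riemann--Hurwitz formula and \eqref{eq:proportional} give
$$\chi_v'=D\Big(\chi_v+l_v\sum_j(b_j-1)\Big)=Da\chi_v,\qquad\text{where}\quad a=1+\frac{s(2b-1)}\kappa\in\Z .$$
This is exactly the graph given by Lemma \ref{lem:plumbing} for $a_v=a$ and $d_v=aD$. So the link of $(X',0)$ is a finite unbranched covering of $M$. \qed

\section{Not every surface is a free quotient of an LNE germ}\label{sec:example}

Let $C$ be a curve of positive genus with six marked points $p_1,\dots,p_6$. Choose a line bundle $L$ of degree $7$ on $C$, no positive power of which is represented by a divisor supported on the $p_i$. This excludes only countably many bundles. Let $U_1$ and $U_2$ be two copies of the total space of $L^{-1}$, with zero sections $E_1$ and $E_2$. Near each $p_i$ fix a coordinate on $C$ and a linear fibre coordinate. We call them $(x,y)$ on $U_1$ and $(x',y')$ on $U_2$.

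For $c\in\C^*$, plumb $U_1$ and $U_2$ at the six points by
$$(x',y')=(c^{\epsilon_i}y,\;c^{\epsilon_i}x),\qquad\epsilon_1=\epsilon_2=\epsilon_3=1,\quad\epsilon_4=\epsilon_5=\epsilon_6=-1 .$$
In the resulting surface $Y_c$ we have $E_1^2=E_2^2=-7$ and $E_1\cdot E_2=6$. So $E_1\cup E_2$ contracts to a normal singularity $(X_c,0)$.

\begin{proposition}\label{prop:example}
For $c$ outside a countable set, no Galois unramified cover of $(X_c,0)$ is LNE.
\end{proposition}

\begin{proof}
Let $X'\to X_c$ be an LNE Galois unramified cover and let $f$ be a generic linear form on $X'$. Let $Y'\to Y_c$ be the associated finite normal cover, with ramification index $a_k$ over $E_k$. We call \emph{nodes} the points of $Y'$ over $E_1\cap E_2$. They are at worst cyclic quotient singularities, and resolving them minimally gives the minimal good resolution of $X'$.

Let $F$ be a component of the preimage of $E_1$ or $E_2$. The strict transform of $f=0$ meets $F$ outside the nodes. Otherwise the norm of a power of the leading coefficient of $f$ along $F$ would be a section of a positive power of $L$ with divisor supported on the $p_i$. On an LNE surface, a generic linear form has order $1$ along each component met by its strict transform \cite[Theorem 1.1(i)]{BFP}. So $f$ has order $1$ along every such $F$.

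Suppose that $F$ lies over $E_1$, with degree $d$. Near a node $n$, the function $f$ is a power series in $x^{1/a_2}$ and $y^{1/a_1}$, divisible by their product. So its leading coefficient $\sigma_F$ along $F$ has the form
$$\big(\tau_n\,x^{1/a_2}+O(x^{2/a_2})\big)\,y^{1/a_1}.$$
Let $V_F$ be the space of sections of the conormal bundle of $F$, outside the nodes, which have this form at every node. We regard the $\tau_n$ as linear forms on $V_F$. We make the symmetric definitions over $E_2$, writing $\tau_n'$ for the linear forms.

If $0\neq\sigma\in V_F$, then $\sigma^{a_1}$ is a section of the pull-back of $L$, so it has $7d$ zeros. At least $6da_1/a_2$ of them lie at the nodes. Hence $7a_2\geq6a_1$, and symmetrically $7a_1\geq6a_2$. If $\tau_n(\sigma)$ vanished at all nodes over three of the $p_i$, the same count would give $7a_2\geq9a_1$, which contradicts $7a_1\geq6a_2$. We conclude:
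\begin{itemize}
\item[$(*)$] on each $V_F$, the linear forms at the nodes with $\epsilon_i=1$ have trivial common kernel, and so do those at the nodes with $\epsilon_i=-1$.
\end{itemize}
In particular, $V_F$ is finite dimensional.

Choose $w$ with $w^{a_1a_2}=c$. At a node $n$ over $p_i$, let $F$ and $F'$ be the components over $E_1$ and $E_2$. Comparing the coefficient of $x^{1/a_2}y^{1/a_1}$ in the two expansions of $f$ gives
\begin{equation}\label{eq:matching}
\tau_n(\sigma_F)=\zeta_n\,w^{\epsilon_i(a_1+a_2)}\,\tau_n'(\sigma_{F'}),
\end{equation}
where $\zeta_n$ is a root of unity. Regard \eqref{eq:matching} as a linear system in $(\sigma_F)\in\bigoplus V_F$ with parameter $w\in\C^*$. It is determined by finite covers of $U_1$ and $U_2$ branched along the zero section and six fibres, a pairing of their nodes, and the $\zeta_n$. So it belongs to a countable list of systems which does not depend on $c$.

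It remains to see that a system satisfying $(*)$ has a nonzero solution for only finitely many $w$. The set of such $w$ is Zariski closed, so it suffices to exclude large $|w|$. Fix norms on the $V_F$. Given a nonzero solution, consider a component on which $\norm{\sigma_F}$ is largest. If it lies over $E_1$, apply $(*)$ and \eqref{eq:matching} at its nodes with $\epsilon_i=-1$. If it lies over $E_2$, use its nodes with $\epsilon_i=1$. In both cases
$$\max_F\norm{\sigma_F}\lesssim|w|^{-(a_1+a_2)}\max_F\norm{\sigma_F},$$
with a constant independent of $w$. This is impossible for large $|w|$.
\end{proof}

\begin{remark}
The proof uses the Galois hypothesis to make the ramification index constant over each $E_k$. We do not know whether every normal surface singularity has an LNE unramified cover when the cover is not required to be Galois. By Sections \ref{sec:seifert} and \ref{sec:link}, this holds whenever the link is geometric. We also do not know whether Theorem \ref{thm:branched} extends to non-isolated singularities.
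\end{remark}

\end{document}
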